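\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}
\newtheorem{Ex}[Remark]{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\Falg}{\mathcal{F}_{\mathrm{alg}}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\state}[1]{\varphi\left[#1\right]}
\newcommand{\Span}[1]{\mathrm{Span}\left(#1\right)}
\renewcommand{\phi}{\varphi}
\newcommand{\br}{\medskip\noindent}

\allowdisplaybreaks[1]

\title[Extensions with monic orthogonal polynomials]{States and their extensions with monic non-commutative orthogonal polynomials}
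\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anshelevich described the states in $d$ non-commuting variables that have monic orthogonal polynomials by a Fock space representation and, in the faithful case, by infinitely many determinantal identities. We remove the faithfulness assumption from the determinantal description. We then show that for a faithful state, finitely many of the identities already give the Fock space representation, provided that the Fock space is built on a space of dimension greater than $d$. In particular, every faithful state with uncorrelated variables is the restriction of a state in $d + d^2$ variables that has monic orthogonal polynomials. For $d \geq 2$, the number $d + d^2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
In one variable, monic orthogonal polynomials always exist: subtract from $x^n$ its projection onto the polynomials of lower degree. The same subtraction can be applied to each monomial in $d$ non-commuting variables, using the inner product
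\[
\ip{P}{Q} = \state{P^\ast Q}
\]
given by a state $\phi$. The resulting polynomials of different degrees are orthogonal, but those of the same degree usually are not. When they are, $\phi$ is said to have a monic orthogonal polynomial system, or MOPS. Free products of one-variable distributions have this property, as do the free Meixner states \cite{AnsSheffer,AnsMeixner} and the product-type states of \cite{AnsProduct}. The $q$-Gaussian states with $q \neq 0$ do not.

\br
The states with a MOPS were characterized by Anshelevich in Theorem~2 of \cite{AnsMonic}. He showed that they are exactly the joint distributions of certain operators $\mc{X}_1, \ldots, \mc{X}_d$ on a Fock space over $\mf{C}^d$ with diagonal weights. For \emph{faithful} states, he also gave a criterion in terms of the moments alone, which consists of a family of identities between Hankel-type determinants in every degree. This paper strengthens both descriptions.

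\br
The first question is whether the moment criterion needs faithfulness. Theorem~\ref{Thm:Moments} shows that the same identities characterize the MOPS property among all states, once each determinant is replaced by a sum of minors whose size depends on the rank of the Hankel matrix. This part is elementary. Some such modification is unavoidable, since no family of polynomial identities in the moments describes the class (Example~\ref{Ex:Closed}).

\br
The second and main question is how many of the identities the Fock space representation really requires. Suppose that we build the same Fock space over $\mf{C}^D$ with $D > d$, and use only the first $d$ of its operators. Equivalently, we ask for an extension of $\phi$ to $D$ variables that has a MOPS. Theorem~\ref{Thm:Extension} shows that for a faithful state, the identities of degree at most $N$ suffice whenever
\[
(D - d) D^{N-1} \geq d^{N+1}.
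\]
So one extra variable reduces the infinite list to a finite one. With $d^2$ extra variables only degree one remains, where the identities say that the variables are uncorrelated. Thus, after an orthogonal change of variables, the construction of \cite{AnsMonic} over $\mf{C}^{d + d^2}$ produces \emph{every} faithful state (Theorem~\ref{Thm:Universal}). This result is sharp in three ways. The dimension $d + d^2$ cannot be lowered, even if all invertible affine changes of variables are allowed; faithfulness cannot be omitted; and the operators cannot always be chosen bounded, even for a state that comes from bounded operators. For $N \geq 2$, I determine the least possible $D$ only asymptotically: it is $(1 + o(1)) d^{1 + 1/N}$ as $d \to \infty$. I also do not characterize the non-faithful states that have an extension.

\br
The closest earlier result on arbitrary faithful states is Constantinescu's Favard theorem, see Section~2 of \cite{BC}. It represents them by block Jacobi matrices in which the off-diagonal blocks form arbitrary invertible triangular matrices, and its orthonormal polynomials depend on an order on the monomials. The same polynomials are used in \cite{BMV}, where it is noted that for non-faithful states one can discard the dependent monomials. Two ideas below come from elsewhere. Summing over minors of maximal rank is the usual way to handle pseudo-determinants, see \cite{Knill}. Making a Gram matrix diagonal by adjoining hidden variables is the idea of factor analysis, see \cite{NGTB}. The difficulty in our setting is that the hidden variables generate monomials of their own, which have to be made orthogonal as well, in all degrees and without changing $\phi$.

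\section{Preliminaries}

\subsection{Polynomials}
We mostly follow the conventions of \cite{AnsMonic}. Multi-indices are words $u = (u(1), \ldots, u(k))$ in the letters $1, \ldots, d$. We write $\abs{u} = k$ for the length, $\emptyset$ for the empty word, $uv$ for concatenation, and $x_u = x_{u(1)} \ldots x_{u(k)}$. Products $X_u$ of operators are defined in the same way. The algebra $\mf{R}\langle x_1, \ldots, x_d \rangle$ carries the linear involution that reverses monomials.

\br
A \emph{state} is a linear functional $\phi$ on this algebra with $\state{1} = 1$, $\state{P^\ast} = \state{P}$ and $\norm{P}^2 = \state{P^\ast P} \geq 0$. It is \emph{faithful} if $\norm{P} > 0$ for $P \neq 0$. By the Cauchy--Schwarz inequality, the polynomials of norm zero form a left ideal. We denote the quotient by $L^2(\phi)$, and do not complete it. Left multiplication by $x_i$ is a symmetric operator on $L^2(\phi)$.

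\br
For each $u$ there is a polynomial
\[
P_u = x_u + \textsl{terms of lower degree}
\]
orthogonal to all polynomials of degree less than $\abs{u}$, and it is unique as an element of $L^2(\phi)$. We call these the \emph{pseudo-orthogonal} polynomials of $\phi$.

\begin{Defn}
Let $1 \leq N \leq \infty$. A state has a \emph{MOPS up to degree $N$} if the $P_u$ with $\abs{u} \leq N$ are pairwise orthogonal. For $N = \infty$ we say that it has a MOPS. A \emph{MOPS extension} of $\phi$ to $D$ variables is a state on $\mf{R}\langle x_1, \ldots, x_D \rangle$ that has a MOPS and restricts to $\phi$.
\end{Defn}

\noindent
Any monic orthogonal family is pseudo-orthogonal, so for $N = \infty$ this agrees with the definition in \cite{AnsMonic}. For $N = 1$ the condition says that the variables are \emph{uncorrelated}: $\state{x_i x_j} = \state{x_i} \state{x_j}$ for $i \neq j$.

\subsection{Fock states}
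The algebraic full Fock space $\Falg$ over $\mf{R}^d$ or $\mf{C}^d$ has the basis $e_u = e_{u(1)} \otimes \ldots \otimes e_{u(k)}$, with $e_\emptyset = \Omega$. Its $k$'th \emph{level} is the span of the $e_u$ with $\abs{u} = k$. Put $a_i^+ e_u = e_{iu}$, $a_i^- e_{ju} = \delta_{ij} e_u$ and $a_i^- \Omega = 0$.

\br
Let $\mc{C} e_u = C_u e_u$ be a diagonal operator with $C_u \geq 0$. Give $\Falg$ the pre-inner product in which the $e_u$ are orthogonal, $\norm{\Omega} = 1$, and $\norm{e_{iu}}^2 = C_{iu} \norm{e_u}^2$. Let $\mc{T}_i$ be real operators that preserve the levels and are symmetric for this pre-inner product. We call
\[
\mc{X}_i = a_i^+ + \mc{T}_i + a_i^- \mc{C}, \qquad i = 1, \ldots, d,
\]
a system of \emph{Fock operators} over $\mf{C}^d$.

\begin{Thm*}[Part of Theorem 2 of \cite{AnsMonic}]
A state $\phi$ has a MOPS if and only if $\state{P} = \ip{\Omega}{P(\mc{X}_1, \ldots, \mc{X}_d) \Omega}$ for a system of Fock operators over $\mf{C}^d$.
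\end{Thm*}

\noindent
For counterexamples we will use non-diagonal weights. The next lemma is a form of the Favard theorem in \cite{BC}.

\begin{Lemma}
\label{Lemma:Favard}
Give the real space $\Falg$ an inner product in which the levels are orthogonal and level $k$ has a positive definite Gram matrix $K_k$, with $K_0 = 1$. Let $T_i$ be symmetric operators preserving the levels, and let $X_i = a_i^+ + T_i + (a_i^+)^\ast$. Then $\state{P} = \ip{\Omega}{P(\mb{X}) \Omega}$ is a faithful state, and $P \mapsto P(\mb{X}) \Omega$ is an isometry that takes $P_u$ to $e_u$.
\end{Lemma}

\begin{proof}
The $X_i$ are symmetric, so $\phi$ is a state and the map is isometric. Since $X_u \Omega - e_u$ lies in the levels below $\abs{u}$, the map is a bijection from the polynomials of degree at most $k$ onto the sum of the levels $0, \ldots, k$. Both claims follow.
\end{proof}

\section{Moment conditions for arbitrary states}

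\begin{Notation}
For two lists $J, J'$ containing the same number of words, let
\[
H[J, J'] = \det \bigl( \ip{x_s}{x_t} \bigr)_{s \in J,\ t \in J'},
\]
the empty determinant being $1$. Let $r_n$ be the rank of the Hankel matrix $\bigl( \ip{x_s}{x_t} \bigr)_{\abs{s}, \abs{t} < n}$. For $\abs{u} = n$ and any word $w$, put
\[
\mk{h}_n = \sum_J H[J, J], \qquad h_{w,u} = \sum_J H[(J, w), (J, u)], \qquad h_u = h_{u,u}.
\]
Here $J$ runs over all sets of $r_n$ words of length less than $n$, each listed in some fixed order. Define the polynomial $M_u$ by the same sum as $h_{w,u}$, with the last row of each determinant replaced by $(x_t)_{t \in (J,u)}$.
\end{Notation}

\noindent
For a faithful state each sum has a single term, and these are the determinants of \cite{AnsMonic}. In general, $\mk{h}_n$ is the pseudo-determinant of the Hankel matrix.

\begin{Lemma}
\label{Lemma:Minors}
For any state, $\mk{h}_n > 0$, and the polynomials $P_u = M_u / \mk{h}_{\abs{u}}$ are pseudo-orthogonal. Moreover,
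\[
\ip{x_w}{P_u} = \frac{h_{w,u}}{\mk{h}_{\abs{u}}}, \qquad \norm{P_u}^2 = \frac{h_u}{\mk{h}_{\abs{u}}}.
\]
\end{Lemma}

\begin{proof}
Let $\abs{u} = n$. The polynomials of degree less than $n$ span a subspace of $L^2(\phi)$ of dimension $r_n$. Each Gram determinant $H[J,J]$ is non-negative, and it is positive when $J$ indexes a basis of that subspace. So $\mk{h}_n > 0$. Expansion along the last row shows that $M_u$ equals $\mk{h}_n x_u$ plus terms of lower degree, and that $\ip{x_w}{M_u} = h_{w,u}$. If $\abs{w} < n$, then for every $J$ the $r_n + 1$ monomials indexed by $(J,w)$ are linearly dependent in $L^2(\phi)$, so $h_{w,u} = 0$. Therefore $P_u$ is orthogonal to all polynomials of lower degree, and $\norm{P_u}^2 = \ip{x_u}{P_u}$.
\end{proof}

\noindent
For faithful $\phi$ and $N = \infty$, parts (b) and (d) below are parts (f) and (g) of Anshelevich's theorem. Part (e) replaces them by a single equation in each degree.

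\begin{Thm}
\label{Thm:Moments}
Let $\phi$ be any state and $1 \leq N \leq \infty$. The following are equivalent:
\begin{enumerate}
\item[(a)]
$\phi$ has a MOPS up to degree $N$.
\item[(b)]
The polynomials $M_u / \mk{h}_{\abs{u}}$ with $\abs{u} \leq N$ are pairwise orthogonal.
\item[(c)]
$h_{w,u} = 0$ whenever $u \neq w$ and $\abs{u} = \abs{w} \leq N$.
\item[(d)]
Whenever $u \neq w$ and $\abs{u} = \abs{w} = n \leq N$,
\begin{equation}
\label{Identity}
\ip{x_u}{x_w} = \sum_{\abs{v} < n,\ h_v \neq 0} \frac{h_{u,v} h_{w,v}}{h_v \mk{h}_{\abs{v}}}.
\end{equation}
\item[(e)]
For each integer $n \leq N$, with $J_n = \set{v : \abs{v} \leq n,\ h_v \neq 0}$,
\[
H[J_n, J_n] = \prod_{v \in J_n} \frac{h_v}{\mk{h}_{\abs{v}}}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
(a) $\Leftrightarrow$ (b) $\Leftrightarrow$ (c).
Apply Lemma~\ref{Lemma:Minors}, noting that $\ip{P_w}{P_u} = \ip{x_w}{P_u}$ for $\abs{w} = \abs{u}$.

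\br
(a) $\Leftrightarrow$ (d).
Suppose that the $P_v$ with $\abs{v} < n$ are pairwise orthogonal. Then for $\abs{u} = n$, in $L^2(\phi)$,
\[
x_u = P_u + \sum_{\abs{v} < n,\ h_v \neq 0} \frac{h_{u,v}}{h_v} P_v.
\]
So the two sides of \eqref{Identity} differ by $\ip{P_u}{P_w}$. Both implications follow by induction on $n$.

\br
(a) $\Leftrightarrow$ (e).
If $h_v = 0$, then $x_v$ equals a polynomial of lower degree in $L^2(\phi)$. By induction, the monomials indexed by $J_k$ span the polynomials of degree at most $k$ in $L^2(\phi)$. So in $L^2(\phi)$ the families $(x_v)_{v \in J_n}$ and $(P_v)_{v \in J_n}$ are related by a unitriangular matrix, and have the same Gram determinant. By Hadamard's inequality, the Gram determinant of the non-zero vectors $P_v$, $v \in J_n$, is at most $\prod \norm{P_v}^2$, with equality exactly when they are pairwise orthogonal. The remaining $P_v$ with $\abs{v} \leq n$ have norm zero.
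\end{proof}

\section{Extensions with monic orthogonal polynomials}
\noindent
From now on $D \geq d \geq 2$. We first describe an inductive construction, and then use it to prove the main theorems.

\subsection{Module construction}
A \emph{module} is a real inner product space $E$, not assumed complete, with symmetric operators $X_1, \ldots, X_d : E \to E$. A family $(g_\rho)$ \emph{generates $E$ freely} if the vectors $X_w g_\rho$, for all $\rho$ and all words $w$ in $1, \ldots, d$, form a linear basis of $E$. Fix a faithful state $\phi$. Then $\mc{A} = L^2(\phi)$, with $X_i$ acting as multiplication by $x_i$, is a module freely generated by $1$.

\begin{Lemma}
\label{Lemma:Auxiliary}
Let $R$ be a finite set, and let $G, S_1, \ldots, S_d$ be real symmetric $R \times R$ matrices with $G$ positive definite. There is a module freely generated by vectors $(\zeta_\rho)_{\rho \in R}$ such that
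\[
\ip{\zeta_\rho}{\zeta_\sigma} = G_{\rho \sigma}, \qquad \ip{\zeta_\rho}{X_k \zeta_\sigma} = (S_k)_{\rho \sigma}.
\]
\end{Lemma}

\begin{proof}
Take $\Falg \otimes \mf{R}^R$ with the standard inner product. With $\Pi_\Omega$ the projection onto $\mf{R} \Omega$, put
\[
X_k = (a_k^+ + a_k^-) \otimes I + \Pi_\Omega \otimes G^{-1/2} S_k G^{-1/2}, \qquad \zeta_\rho = \Omega \otimes G^{1/2} e_\rho.
\]
The inner products are as stated, and $X_w \zeta_\rho$ equals $e_w \otimes G^{1/2} e_\rho$ plus terms from lower levels.
\end{proof}

\noindent
Now consider words in the letters $1, \ldots, D$. Call a word \emph{pure} if all of its letters are at most $d$, and \emph{mixed} otherwise. Call it a \emph{root} if it is non-empty and its first letter is greater than $d$. Each mixed word is uniquely of the form $w \rho$, with $w$ pure and $\rho$ a root. Let $W_n$ consist of all words of length at most $n$, except for the roots of length $n$.

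\begin{Defn}
A \emph{partial system of order $n \geq 1$} is an orthogonal direct sum of modules $E = \mc{A} \oplus \mc{B}$, together with vectors $f_u \in E$, $u \in W_n$, such that
\begin{enumerate}
\item[(S1)]
$f_\emptyset = 1$, and the $f_u$ are non-zero and pairwise orthogonal;
\item[(S2)]
$X_i f_u - f_{iu} \in \Span{f_v : \abs{v} \leq \abs{u}}$ for $i \leq d$ and $\abs{u} < n$;
\item[(S3)]
$E$ is freely generated by $1$ and the $f_\rho$, for roots $\rho$ of length less than $n$.
\end{enumerate}
\end{Defn}

\begin{Lemma}
\label{Lemma:Step}
Suppose that $(D-d) D^{n-1} \geq d^{n+1}$. Given a partial system of order $n$, there is one of order $n+1$ whose inner product space contains the given one, and in which the vectors $f_u$ for $u \in W_n$, and $X_i f_u$ for $\abs{u} < n$, are unchanged.
\end{Lemma}

\begin{proof}
For $u = w \rho$, with $w$ pure and $\rho$ either empty or a root of length less than $n$, put $b_u = X_w f_\rho$. These vectors form a basis of $E$, and $b_u = x_u$ for pure $u$. By (S2) and induction on the length,
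\begin{equation}
\label{Triangular}
b_u - f_u \in \Span{f_v : \abs{v} < \abs{u}} = \Span{b_v : \abs{v} < \abs{u}} \qquad (u \in W_n).
\end{equation}
Let $F' = \Span{f_u : u \in W_n} = \Span{b_u : u \in W_n}$.

\br
\emph{Step 1: roots of length $n$ and pure words of length $n+1$.}
Let $R$ be the set of roots of length $n$. It has $(D-d) D^{n-1}$ elements, so there is an injection $\alpha \mapsto \rho(\alpha)$ from the pure words of length $n+1$ into $R$. Denote its image by $R_0$. Let $q_{\rho(\alpha)}$ be the component of $x_\alpha$ orthogonal to $F'$. Modulo basis vectors indexed by shorter words, $q_{\rho(\alpha)}$ equals $b_\alpha$, and $X_k q_{\rho(\alpha)}$ equals $b_{k \alpha}$. Hence the following finite list is linearly independent:
\begin{itemize}
\item
the vectors $q_\rho$ and $X_k q_\rho$, for $\rho \in R_0$ and $k \leq d$;
\item
the basis vectors $b_v$ with $\abs{v} \leq n$, and those with $v$ mixed of length $n+1$.
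\end{itemize}
For $\rho \in R_0$, choose $\eta_\rho \in E$ that has $\ip{\eta_\rho}{q_\rho} = 1$ and is orthogonal to every other vector on the list. For $\rho \in R \setminus R_0$, put $q_\rho = \eta_\rho = 0$.

\br
For small $\varepsilon > 0$, Lemma~\ref{Lemma:Auxiliary} applies to
\[
G_{\rho \sigma} = \varepsilon \delta_{\rho \sigma} - \varepsilon^2 \ip{\eta_\rho}{\eta_\sigma}, \qquad
(S_k)_{\rho \sigma} = - \varepsilon^2 \ip{\eta_\rho}{X_k \eta_\sigma}.
\]
Enlarge $\mc{B}$, and hence $E$, by adding the resulting module as an orthogonal summand. For $\rho \in R$ define
\[
p_\rho = \varepsilon \eta_\rho + \zeta_\rho, \qquad g_\rho = q_\rho - p_\rho.
\]
All of these vectors are orthogonal to $F'$. For $\rho \in R_0$ and $\sigma \in R$, our choices give
\[
\ip{p_\rho}{p_\sigma} = \ip{p_\rho}{q_\sigma} = \varepsilon \delta_{\rho \sigma}, \qquad
\ip{p_\rho}{X_k p_\sigma} = \ip{p_\rho}{X_k q_\sigma} = 0,
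\]
and therefore
\begin{equation}
\label{Key}
\ip{p_\rho}{g_\sigma} = \ip{p_\rho}{X_k g_\sigma} = 0.
\end{equation}
Modulo the original module, $g_\sigma$ equals $-\zeta_\sigma$. So the $g_\sigma$, together with the original generators, generate the enlarged module freely.

\br
Let $(f_\rho)_{\rho \in R}$ be any orthogonal basis of $\Span{g_\rho : \rho \in R}$, and put $f_\alpha = p_{\rho(\alpha)}$ for pure $\alpha$ of length $n+1$. All the vectors $f_u$ defined so far are non-zero and pairwise orthogonal, and (S3) holds in order $n+1$. Extend the notation $b_{w \rho} = X_w f_\rho$ to $\rho \in R$, and let
\[
F = \Span{f_u : \abs{u} \leq n}.
\]
By construction $x_\alpha - f_\alpha \in g_{\rho(\alpha)} + F' \subset F$. If $u$ has length $n$ and is not a root, then \eqref{Triangular} gives $X_k f_u \in b_{ku} + F'$. For pure $u$ of length $n$, we conclude that $X_k f_u - f_{ku} \in F$, which is (S2). For mixed $u$ we obtain
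\begin{equation}
\label{Cross}
\ip{f_\alpha}{X_k f_u} = 0 \qquad (\alpha \text{ pure},\ \abs{\alpha} = n+1;\quad u \text{ mixed},\ \abs{u} = n).
\end{equation}
Indeed, this follows from \eqref{Key} if $u$ is a root, and from the choice of $\eta_{\rho(\alpha)}$ if it is not.

\br
\emph{Step 2: mixed words in $W_{n+1}$ of length $n+1$.}
Here we change the operators, but only on $\mc{B}$. Write $\bar{\xi}$ for the $\mc{B}$-component of $\xi \in E$. The vectors $\bar{b}_u$ with $u$ mixed form a basis of $\mc{B}$, and $X_k \bar{b}_u = \bar{b}_{ku}$. Consider the finite-dimensional spaces
\[
\mc{B}_j = \Span{\bar{b}_u : \abs{u} \leq j}, \qquad V = \mc{B}_{n+1} \ominus \mc{B}_n.
\]
The space $F$ and the vectors $f_\alpha \in x_\alpha + F$ lie in $\mc{A} \oplus \mc{B}_n$, and so are orthogonal to $V$.

\br
For $k \leq d$ and $u$ mixed of length $n$, write the component of $X_k f_u$ orthogonal to $F$ as
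\[
z_{ku} + \theta_{ku}, \qquad z_{ku} \in \mc{A} \oplus \mc{B}_n, \quad \theta_{ku} \in V.
\]
Since $\theta_{ku}$ equals $\bar{b}_{ku}$ modulo $\mc{B}_n$, the $\theta_{ku}$ form a basis of $V$. By \eqref{Cross}, the sum $z_{ku} + \theta_{ku}$ is orthogonal to all $f_\alpha$ as well as to $F$. Hence so is $z_{ku}$. Let $Z$ be the Gram matrix of the $z_{ku}$, and take $t > \norm{Z}$. There is an invertible operator $L$ on $V$ such that the vectors $L \theta_{ku}$ have the Gram matrix $tI - Z$. Define
\[
f_{ku} = z_{ku} + L \theta_{ku}.
\]
These vectors have the Gram matrix $tI$, and are orthogonal to $F$ and to all $f_\alpha$. So (S1) holds in order $n+1$.

\br
Now replace each $X_k$ by the symmetric operator
\[
\widetilde{X}_k = X_k + Y_k + Y_k^\ast, \qquad Y_k = (L - I) \Pi_V X_k \Pi_{\mc{B}_n},
\]
where $\Pi_V$ and $\Pi_{\mc{B}_n}$ are the orthogonal projections. It agrees with $X_k$ on $\mc{A}$ and preserves $\mc{B}$. The operator $Y_k^\ast$ vanishes on $\mc{A} \oplus \mc{B}_n$, which contains $F$. If $\abs{u} < n$, or if $u$ is pure of length $n$, then $\bar{f}_u \in \mc{B}_{n-1}$ by \eqref{Triangular}. In these cases $Y_k f_u = 0$, and $\widetilde{X}_k f_u = X_k f_u$. If $u$ is mixed of length $n$, then $Y_k f_u = (L - I) \theta_{ku}$, and so $\widetilde{X}_k f_u - f_{ku} \in F$. This proves (S2) in order $n+1$.

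\br
It remains to check that (S3) survives the replacement. The vectors $b_u$ with $\abs{u} \leq n$ are unchanged. Both $X_k$ and $\widetilde{X}_k$ map $\mc{B}_j$ into $\mc{B}_{j+1}$ for every $j$. For $j \geq n$, the map
\[
(\mc{B}_j / \mc{B}_{j-1})^d \to \mc{B}_{j+1} / \mc{B}_j, \qquad (\xi_1, \ldots, \xi_d) \mapsto \sum_{k=1}^d X_k \xi_k,
\]
is a bijection. For $j = n$, passing to $\widetilde{X}_k$ composes this map with $L$, acting on $V \cong \mc{B}_{n+1} / \mc{B}_n$. For $j > n$ it leaves the map unchanged, since $Y_k + Y_k^\ast$ has its range in $\mc{B}_{n+1}$. So all of these maps are still bijections. By induction on $j$, the vectors $\widetilde{X}_w \bar{f}_\rho$, with $\rho$ a root of length at most $n$ and $\abs{w \rho} = j$, give a basis of $\mc{B}_j / \mc{B}_{j-1}$. Hence the vectors $\widetilde{X}_w f_\rho$, together with the monomials in $\mc{A}$, form a basis of $E$.
\end{proof}

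\subsection{Main theorems}
By Theorem~\ref{Thm:Moments}, having a MOPS up to degree $N$ amounts to the finitely many identities \eqref{Identity} with $n \leq N$.

\begin{Thm}
\label{Thm:Extension}
Let $D \geq d \geq 2$ and $1 \leq N < \infty$.
\begin{enumerate}
\item[(a)]
If $(D-d) D^{N-1} \geq d^{N+1}$, then every faithful state in $d$ variables with a MOPS up to degree $N$ has a faithful MOPS extension to $D$ variables.
\item[(b)]
If $D + D^2 + \ldots + D^N < d + d^2 + \ldots + d^{N+1}$, then some faithful state in $d$ variables with a MOPS up to degree $N$ has no MOPS extension to $D$ variables, faithful or not.
\end{enumerate}
\end{Thm}

\begin{proof}
(a).
We start with a partial system of order $N$. For pure $u$ with $\abs{u} \leq N$, put $f_u = P_u \in \mc{A}$. Let $\mc{B}$ have the orthonormal basis $f_{w \rho}$, where $w$ is pure and $\rho$ is a root of length less than $N$; for $N = 1$ this means that $\mc{B} = 0$. Writing $u'$ for $u$ with its first letter removed, define
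\[
X_k f_u = f_{ku} + \delta_{k, u(1)} f_{u'}
\]
on $\mc{B}$. Conditions (S1)--(S3) hold.

\br
Since $D \geq d$, the inequality in Lemma~\ref{Lemma:Step} holds for all $n \geq N$. Applying that lemma repeatedly, we obtain non-zero orthogonal vectors $f_u$ indexed by all words in $1, \ldots, D$. Let $\mc{E}$ be their linear span. For $i \leq d$, the vector $X_i f_u$ is the same in all of our partial systems of order greater than $\abs{u}$, and it lies in $\mc{E}$. This defines symmetric operators $X_1, \ldots, X_d$ on $\mc{E}$. For $d < i \leq D$, put $X_i f_\emptyset = f_i$ and
\[
X_i f_u = f_{iu} + \delta_{i, u(1)} \frac{\norm{f_u}^2}{\norm{f_{u'}}^2} f_{u'} \qquad (u \neq \emptyset).
\]
These operators are also symmetric, so
\[
\psi[P] = \ip{f_\emptyset}{P(X_1, \ldots, X_D) f_\emptyset}
\]
is a state. The relation in (S2) now holds for all letters and all words. Hence $X_u f_\emptyset - f_u$ is a combination of the $f_v$ with $\abs{v} < \abs{u}$. It follows that $P \mapsto P(\mb{X}) f_\emptyset$ is a bijection onto $\mc{E}$, and that the preimage of $f_u$ is monic with leading term $x_u$. So $\psi$ is faithful and has a MOPS. Finally, for pure $w$ the vector $X_w f_\emptyset$ can be computed in a partial system of order greater than $\abs{w}$, where it is $x_w \in \mc{A}$. Thus $\psi[x_w] = \state{x_w}$.

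\br
(b).
Let $m = d^{N+1} \geq 4$, and let $\mb{1}$ be the sum of the $m$ basis vectors of level $N+1$. Define $\phi$ by Lemma~\ref{Lemma:Favard}, with
\[
K_{N+1} = I + \mb{1} \mb{1}^t, \qquad K_{N+2} = \tfrac{1}{4} I, \qquad K_k = I \text{ otherwise},
\]
and with the following $T_i$. Take the words $v_1 = (2, \ldots, 2)$ and $v_2 = (1, \ldots, 1)$ of length $N+1$. For $i = 1, 2$ put
\[
s_i = \mb{1} - 2 e_{v_i}, \qquad T_i \xi = \ip{s_i}{\xi} s_i,
\]
using the inner product given by the $K_k$. For $i > 2$ put $T_i = 0$. Then $\phi$ is faithful and has a MOPS up to degree $N$. If $\abs{w} = N+1$ and $w \neq v_i$, then $\ip{s_i}{e_{v_i}} = m - 3$ and $\ip{s_i}{e_w} = m - 1$. So the coefficient of $e_w$ in $T_i e_{v_i}$ is $m - 3$, while the coefficient of $e_{v_i}$ in $T_i e_w$ is $-(m-1)$.

\br
Let $\psi$ be an extension of $\phi$ to $D$ variables with a MOPS $\set{Q_u}$, and let $F \subset L^2(\psi)$ be the space of polynomials of degree at most $N$. For pure $w$ of length $N+1$ we have $P_w - Q_w \in F$, so $Q_w$ is the component of $P_w$ orthogonal to $F$.

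\br
Fix $i \in \set{1,2}$, put $v = v_i$, and let $w \neq v$ be a pure word of length $N+1$ that does not begin with $i$. The space $x_i F$ is contained in $F + \Span{Q_{iu} : \abs{u} = N}$, and so is orthogonal to both $Q_v$ and $Q_w$. Therefore
\[
\ip{Q_w}{x_i P_v} = \ip{Q_w}{x_i Q_v} = \ip{Q_v}{x_i Q_w} = \ip{Q_v}{x_i P_w}.
\]
Expanding $x_i P_v$ and $x_i P_w$ by Lemma~\ref{Lemma:Favard}, we get
\[
(m-3) \norm{Q_w}^2 + \ip{Q_w}{P_{iv}} = -(m-1) \norm{Q_v}^2 + \ip{Q_v}{P_{iw}}.
\]
Since $\norm{P_{iv}} = \norm{P_{iw}} = \frac{1}{2}$, it follows that
\[
\norm{Q_w}^2 + \norm{Q_v}^2 \leq \frac{\norm{Q_w} + \norm{Q_v}}{2} \leq \biggl( \frac{\norm{Q_w}^2 + \norm{Q_v}^2}{2} \biggr)^{1/2},
\]
and so $\norm{Q_w}^2 + \norm{Q_v}^2 \leq \frac{1}{2}$. Every pure word of length $N+1$ belongs to such a pair. Hence for any non-zero combination $p = \sum c_w P_w$ over these words,
\[
\mathrm{dist}(p, F)^2 = \sum c_w^2 \norm{Q_w}^2 \leq \frac{1}{2} \sum c_w^2 < \norm{p}^2.
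\]
So the projection onto $F$ is injective on the $m$-dimensional space of such $p$. Its image is orthogonal to the polynomials of degree at most $N$ in $x_1, \ldots, x_d$, because those lie in $F$ and are orthogonal to $p$. We conclude that
\[
1 + D + \ldots + D^N \geq \dim F \geq (1 + d + \ldots + d^N) + d^{N+1},
\]
contrary to the assumption.
\end{proof}

\begin{Remark}
The inequality in (a) holds if $D \geq d^{1 + 1/N} + d$. The one in (b) holds if $D \leq d^{1 + 1/N}$, since then $D^k \leq d^{k+1}$ for $k \leq N$. So the least $D$ for which the conclusion of (a) holds satisfies
\[
d^{1 + 1/N} < D < d^{1 + 1/N} + d + 1.
\]
For $D = d+1$, part (a) applies to any $N \geq 1 + 2 (d+1) \log d$.
\end{Remark}

\noindent
For $N = 1$ the two inequalities are complementary, and we get a complete answer.

\begin{Thm}
\label{Thm:Universal}
Let $\phi$ be a faithful state in $d \geq 2$ variables. The following are equivalent:
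\begin{enumerate}
\item[(a)]
$\state{x_i x_j} = \state{x_i} \state{x_j}$ for $i \neq j$.
\item[(b)]
$\phi$ has a faithful MOPS extension to $d + d^2$ variables.
\item[(c)]
There is a system of Fock operators $\mc{X}_1, \ldots, \mc{X}_{d + d^2}$ over $\mf{C}^{d + d^2}$ such that for all $P$,
\[
\state{P(x_1, \ldots, x_d)} = \ip{\Omega}{P(\mc{X}_1, \ldots, \mc{X}_d) \Omega}.
\]
\item[(d)]
$\phi$ has a MOPS extension to some finite number of variables.
\end{enumerate}
Every faithful state satisfies these conditions after an orthogonal change of variables. On the other hand, there is a faithful state satisfying \textup{(a)} that has no MOPS extension to fewer than $d + d^2$ variables, even after an arbitrary invertible affine change of variables.
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (b) is Theorem~\ref{Thm:Extension}(a) with $N = 1$. The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) follow from Anshelevich's theorem in $d + d^2$ variables. (d) $\Rightarrow$ (a) holds because the variables of a state with a MOPS are uncorrelated. For any state, (a) can be achieved by diagonalizing the covariance matrix.

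\br
For the last claim, let $\omega = \sum_{i=1}^d e_i \otimes e_i$. Define $\phi$ by Lemma~\ref{Lemma:Favard}, with
\[
K_2 = I + \omega \omega^t, \qquad K_3 = \varepsilon^2 I \otimes K_2, \qquad K_k = I \text{ otherwise}.
\]
Denote the second level by $V$, so that $\norm{a_i^+ p} = \varepsilon \norm{p}$ for $p \in V$. Let all $T_i$ vanish on the other levels, and choose them on $V$, independently of $\varepsilon$, so that only the scalars commute with both $T_1$ and $T_2$. For example, in an orthonormal basis of $V$, take $T_1$ diagonal with distinct entries and $T_2$ with all entries equal to $1$. By finite dimensionality, there is a constant $c > 0$, independent of $\varepsilon$, such that every operator $\Theta$ on $V$ is within $c \max_i \norm{[\Theta, T_i]}$ of a scalar. Fix $0 < \varepsilon < 1/(8c)$.

\br
Suppose that in new variables $y_1, \ldots, y_d$, the state has an extension $\psi$ to $D < d + d^2$ variables with a MOPS $\set{Q_u}$. Then the $y_i$ are uncorrelated. The $x_i$ have zero means and identity covariance, and shifting or rescaling individual variables preserves the MOPS property. So we may assume that $y_i = \sum_j o_i(j) x_j$ for an orthonormal basis $o_1, \ldots, o_d$ of $\mf{R}^d$. Regard $V$ as a subspace of $L^2(\psi)$, and let $\Pi$ be the projection onto the polynomials of degree at most one in all $D$ variables. Then
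\[
(I - \Pi) (o_j \otimes o_k) = Q_{jk} \qquad (j, k \leq d).
\]
Let $\Theta$ be the compression of $I - \Pi$ to $V$.

\br
Let $p, p' \in V$. The vector $\Pi p$ is orthogonal to $1, y_1, \ldots, y_d$, so it is a combination of $Q_{d+1}, \ldots, Q_D$. Hence $y_i \Pi p$ is orthogonal to $(I - \Pi) p'$ for each $i \leq d$, and by linearity so is $x_i \Pi p$. Therefore
\[
\ip{(I - \Pi) p'}{x_i p} = \ip{(I - \Pi) p'}{x_i (I - \Pi) p}
\]
is symmetric in $p$ and $p'$. The left-hand side differs from $\ip{p'}{\Theta T_i p}$ by at most $\varepsilon \norm{p} \norm{p'}$. Thus $\norm{[\Theta, T_i]} \leq 2 \varepsilon$, and $\Theta$ is within $2 c \varepsilon$ of a scalar. Since $\dim \Pi V \leq D - d < \dim V$, the operator $\Theta$ has the eigenvalue $1$. So $\norm{I - \Theta} \leq 4 c \varepsilon < \frac{1}{2}$.

\br
But for $p = o_1 \otimes o_1$ and $p' = o_2 \otimes o_2$,
\[
\norm{p}^2 = \norm{p'}^2 = 2, \qquad \ip{p}{p'} = 1, \qquad \ip{\Theta p}{p'} = \ip{Q_{11}}{Q_{22}} = 0.
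\]
This gives $\norm{I - \Theta} \geq \frac{1}{2}$, a contradiction.
\end{proof}

\begin{Ex}
For $0 < \abs{q} < 1$, the joint distribution of $d$ standard $q$-Gaussian variables is faithful, since the $q$-inner product is strictly positive \cite{BS}. It has no MOPS, because $\ip{P_{12}}{P_{21}} = q$, as noted in \cite{AnsProduct}. Its variables are uncorrelated, so it has a faithful MOPS extension to $d + d^2$ variables.
\end{Ex}

\begin{Ex}
\label{Ex:Closed}
Let $\phi_t$ be the joint distribution of
\[
X_1 = \begin{pmatrix} 0 & 1 & 0 \\ 1 & 0 & 1 \\ 0 & 1 & 0 \end{pmatrix}, \qquad
X_2 = \begin{pmatrix} 0 & 0 & t \\ 0 & 0 & 1 \\ t & 1 & 0 \end{pmatrix}
\]
with respect to the first vector of the standard basis $\xi_0, \xi_1, \xi_2$ of $\mf{R}^3$. The polynomials $1, x_1, x_2$ correspond to $\xi_0, \xi_1, t \xi_2$. For $t \neq 0$ these form an orthogonal basis, so all $P_u$ with $\abs{u} \geq 2$ have norm zero, and $\phi_t$ has a MOPS. For $t = 0$, both $P_{11}$ and $P_{21}$ correspond to $\xi_2$, so $\phi_0$ has none. Thus the class of states with a MOPS is not closed under convergence of moments. In particular, the conditions of Theorem~\ref{Thm:Moments} cannot be replaced by polynomial identities in the moments.
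\end{Ex}

\begin{Ex}
We show that, for any $N$ and $D$, Theorem~\ref{Thm:Extension}(a) fails without faithfulness, and also fails within the class of distributions of bounded operators. Let $d = 2$, and give $\Falg$ the standard inner product. Take either $\varepsilon_k = 0$ for all $k$, or $\varepsilon_k = (k+1)^{-k!}$ for all $k$. Let $B$ act on level $k$ as $\varepsilon_k a_2^+$ if $k < N$, and as $a_1^+ + \varepsilon_k a_2^+$ if $k \geq N$. Let $\phi$ be the joint distribution, with respect to $\Omega$, of the bounded operators
\[
X_1 = a_1^+ + a_1^-, \qquad X_2 = B + B^\ast.
\]
For $\abs{u} \leq N$, the vector $P_u(\mb{X}) \Omega$ is a multiple of $e_u$, so $\phi$ has a MOPS up to degree $N$. For the second choice of $\varepsilon_k$ the state is faithful, since $(\xi, \xi') \mapsto a_1^+ \xi + B \xi'$ maps pairs of vectors of level $k$ bijectively onto level $k+1$. In both cases, the orthonormal vectors $\xi_k = e_1^{\otimes k}$ belong to $L^2(\phi)$, and for $k > N$
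\[
\xi_{k+1} = x_1 \xi_k - \xi_{k-1}, \qquad \norm{(x_2 - x_1) \xi_k} = \varepsilon_k.
\]

\br
Suppose that $\psi$ is an extension to $D$ variables with a MOPS $\set{Q_u}$. Fix $n > N$, and let $\Pi$ be the projection onto the space $F \subset L^2(\psi)$ of polynomials of degree at most $n$. Then $\xi_k \in F$ for $k \leq n$. For $\xi \in F$, the vector $(I - \Pi) x_i \xi$ is a combination of the $Q_{iu}$. The vectors obtained for $i = 1$ and $i = 2$ are therefore orthogonal, and
\begin{equation}
\label{Split}
\norm{(I - \Pi) x_1 \xi} \leq \norm{(x_2 - x_1) \xi} \qquad (\xi \in F).
\end{equation}
If all $\varepsilon_k = 0$, it follows by induction that every $\xi_k$ lies in the finite-dimensional space $F$, which is impossible. So this state has no MOPS extension.

\br
Now let $\varepsilon_k = (k+1)^{-k!}$, and suppose that $x_1$ and $x_2$ have norm at most $c$ as operators on $L^2(\psi)$. Put $\gamma_k = \norm{(I - \Pi) \xi_k}$. Applying \eqref{Split} to $\Pi \xi_k$ gives
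\[
\gamma_{k+1} \leq \gamma_{k-1} + 3 c \gamma_k + \varepsilon_n \qquad (k \geq n).
\]
Since $\gamma_k = 0$ for $k \leq n$, we get $\gamma_k \leq (3c + 2)^k \varepsilon_n$ for all $k$. If $n$ is large, then $\gamma_k \leq \frac{1}{2}$ for all $k \leq n!$, and so
\[
(n+1) D^n \geq \dim F \geq \sum_{k=1}^{n!} \norm{\Pi \xi_k}^2 \geq \frac{3}{4} \, n!.
\]
This is false for large $n$. So this faithful state has MOPS extensions by Theorem~\ref{Thm:Universal}, but in each of them $x_1$ or $x_2$ acts as an unbounded operator.
\end{Ex}

\end{document}
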